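# Two filtration inclusions suffice: a short proof of the Kato–Nakayama–Usui asymptotic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Nakayama and Usui proved that the rescaled monodromy operators of an $\ell$-adic sheaf in their category $\mathcal A_x$ converge at each point of the space of ratios. We show that the convergence follows in a few lines from two inclusions contained in the definition of admissibility. It holds for arbitrary commuting splittings of the weight filtrations, and it is equivalent to the two inclusions. We also construct the splittings that occur in the original statement, so nothing from the theory of Deligne systems is assumed.

## 1. The theorem

Vector spaces are finite-dimensional, and filtrations are finite and increasing. A *grading* is a diagonalizable endomorphism $Y$ with integer eigenvalues. It *splits* $W$ if each $W_w$ is the sum of its eigenspaces with eigenvalue at most $w$. An operator $X$ has *$Y$-weight* $m$ if $[Y,X]=mX$. In that case $a^{-Y}Xa^{Y}=a^{-m}X$ for $a>0$.

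Let $N$ be a nilpotent operator preserving $W$. A filtration $M$ is the *monodromy filtration of $N$ relative to $W$* if $NM_w\subset M_{w-2}$ and
$$N^r:\operatorname{gr}^M_{w+r}\operatorname{gr}^W_w\xrightarrow{\ \sim\ }\operatorname{gr}^M_{w-r}\operatorname{gr}^W_w\qquad(w\in\mathbb Z,\ r\ge0).$$
It is unique if it exists [D1, 1.6.13].

### The sheaf

Let $x$ be an fs log point with underlying scheme $\operatorname{Spec}\mathbb F_q$ and nontrivial log structure. Put
$$\mathcal S=(M_x/\mathcal O_x^\times)_{\bar x},\qquad \sigma=\operatorname{Hom}(\mathcal S,\mathbb R^{\rm add}_{\ge0}),\qquad A=\operatorname{Hom}(\mathcal S^{\rm gp},\mathbb R).$$
Write $\tau^\circ$ for the relative interior of a face $\tau$ of $\sigma$.

Fix a prime $\ell\nmid q$, an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$, and a splitting of $\pi_1^{\log}(x)\to\operatorname{Gal}(\overline{\mathbb F}_q/\mathbb F_q)$. The stalk $V$ of an object of $\mathcal A_x$ carries a filtration $W$, a geometric Frobenius $\Phi$, and the logarithm of monodromy, which is an $\mathbb R$-linear map $h:A\to\operatorname{End}V$. We often write $N$ for $h(N)$. The definitions [KNU1, 1.1, 1.8, 2.3] give the following.

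* **(A1)** The operators in $h(A)$ are nilpotent and commute. Each face $\tau$ has a filtration $W(\tau)$ preserved by $h(A)$, and $W(\{0\})=W$.
* **(A2)** If $\tau'\subset\tau$ are faces and $N\in\tau^\circ$, then $W(\tau)$ is the monodromy filtration of $N$ relative to $W(\tau')$. This remains true after restriction to $W(\tau'')_w$, for any face $\tau''$ and any $w$.
* **(A3)** $\Phi$ preserves $W$, and $\Phi N\Phi^{-1}=q^{-1}N$ for $N\in A$. The eigenvalues of $\Phi$ on $\operatorname{gr}_w^{W(\sigma)}$ have absolute value $q^{w/2}$.

If the Galois group acts nontrivially on $\mathcal S$, first pass to a finite extension of $\mathbb F_q$ to obtain (A3). This does not change the Frobenius weight decomposition.

### The space of ratios

A point $\mu$ of the space of ratios $x_{[:]}$ is represented by faces
$$\{0\}=\sigma_0\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_n=\sigma$$
and elements $N_j\in\sigma_j^\circ$. Let $A_j$ be the span of $\sigma_j$, and let $\mathcal S^{(j)}$ be the set of elements of $\mathcal S$ killed by $\sigma_j$.

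The point $\mu$ is the function on $\mathcal S^2\smallsetminus\{(1,1)\}$ given by
$$\mu(f,g)=N_j(f)/N_j(g)\in[0,\infty],$$
where $j$ is least such that $\{f,g\}\not\subset\mathcal S^{(j)}$. The topology is that of pointwise convergence. The subset $x_{[:],1}$ consists of the functions $(f,g)\mapsto N(f)/N(g)$ with $N\in\sigma^\circ$.

Fix $\mu$ and a representative. Choose $f_j\in\mathcal S^{(j-1)}\smallsetminus\mathcal S^{(j)}$, and scale $N_j$ so that $N_j(f_j)=1$. Represent $\nu\in x_{[:],1}$ by the element $N_\nu\in\sigma^\circ$ with $N_\nu(f_n)=1$.

Put $W^i=W(\sigma_i)$. The two inclusions of the title are
$$h(A)\,W^i_w\subset W^i_w,\qquad h(A_i)\,W^i_w\subset W^i_{w-2}\qquad(1\le i<n,\ w\in\mathbb Z).\tag{F}$$
The first is part of (A1). The second holds for elements of $\sigma_i^\circ$ by (A2), and these elements span $A_i$.

### The gradings and the statement

Let $Y^n$ be the grading by Frobenius weights. For $i=n,\dots,1$, let $Y^{i-1}$ be the Deligne splitting of $W^{i-1}$ attached to $N_i$ and $Y^i$. Section 4 recalls the definition and shows that this recursion is well defined. It does so by carrying along the relations
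$$[Y^i,Y^k]=0\quad\text{for all }i,k,\qquad [Y^i,N_j]=-2N_j\quad\text{for }j\le i.\tag{1}$$

As in [KNU1, 2.9 and 5.2], let $\hat N_j$ be the component of $N_j$ of weight $0$ for all $Y^i$ with $1\le i<j$, and put
$$s_i=\nu(f_{i+1},f_i)^{1/2},\qquad t(\nu)=\prod_{i=1}^{n-1}s_i^{\,Y^i}.$$

**Theorem A** [KNU1, Theorem 5.3]. *As $\nu\in x_{[:],1}$ tends to $\mu$,*
$$t(\nu)^{-1}h(N_\nu)\,t(\nu)\longrightarrow\sum_{j=1}^n\hat N_j .$$

## 2. Previous work and what is new

Rescaling monodromy by gradings of the weight filtrations goes back to Schmid [S], Kashiwara [K], and Cattani–Kaplan–Schmid [CKS]. The gradings $Y^i$ are due to Deligne. Published accounts are in Schwarz [Sz] and Brosnan–Pearlstein–Robles [BPR, §6].

The simplest proof of Theorem A known to me is the original one. It quotes the theory of Deligne systems and then takes two steps.

1. It proves a key lemma [KNU1, Lemma 5.4]: *every* element of $A_j$ has weight *exactly* $-2$ for $Y^j,\dots,Y^n$. The proof views such an element as a morphism from a Deligne system to its Tate twist.
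2. It chooses a rational basis adapted to the flag and expands $N_\nu$ in the dual basis. For each $j$, it splits the basis operators into two summands and $t(\nu)$ into two factors, and applies the key lemma [KNU1, 5.5].

The sequel [KNU2] proves refinements of Theorem A. Its framework (§§1–2) again uses Deligne systems, exact homogeneity, and adapted bases.

The observation of this paper is that both steps can be dropped. We decompose the fixed linear map $h$ by weight, instead of expanding the moving vector $N_\nu$ in a basis. The weight inequalities in (F) then determine the limit of each component.

Given commuting gradings $Y^1,\dots,Y^{n-1}$, write $h=\sum_m h_m$, where $m\in\mathbb Z^{n-1}$ and $h_m(N)$ has $Y^i$-weight $m_i$ for each $i$. The sum is finite. Put
$$e_j=(\underbrace{0,\dots,0}_{j-1},\underbrace{-2,\dots,-2}_{n-j})\in\mathbb Z^{n-1}\qquad(1\le j\le n).$$

**Theorem B.** *Keep $\sigma$, $\mu$, $N_j$ and $f_j$ as above. Let $V$ be any complex vector space and $h:A\to\operatorname{End}V$ any $\mathbb R$-linear map. Let $Y^1,\dots,Y^{n-1}$ be any commuting gradings, let $W^i$ be the filtration split by $Y^i$, and define $t(\nu)$ by the formula above.*

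*Then $t(\nu)^{-1}h(N_\nu)t(\nu)$ converges as $\nu\to\mu$ if and only if* (F) *holds. In that case the limit is $\sum_j h_{e_j}(N_j)$.*

Theorem B assumes no Frobenius, no relative monodromy filtrations, and no commutativity of $h(A)$. The key lemma of [KNU1] is false in this generality. For example, let $Jv_2=v_0$, $Jv_0=v_{-2}$ and $Jv_{-2}=0$ on $\mathbb C^3$, and give $v_2,\ v_0+v_{-2},\ v_{-2}$ the weights $2,0,-2$. Then $J$ lowers the filtration by two but has a nonzero component of weight $-4$.

Theorem B and the resulting proof of Theorem A are what is new. Section 3 replaces [KNU1, 5.4–5.5]. Section 4 proves the background that [KNU1] quotes in order to state the theorem, and I claim no novelty for it. Section 5 proves the converse in Theorem B, which Theorem A does not need.

Besides the uniqueness of relative monodromy filtrations, we use only elementary representation theory of $\mathfrak{sl}_2$ and duality of faces of polyhedral cones [Fu, §1.2]. The latter says that $\mathcal S^{(j)}$ spans the dual space of $A/A_j$.

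## 3. The proof

**Proof of convergence in Theorem B.** Put $y_j=N_\nu(f_j)$. For $g\in\mathcal S^{(j-1)}$, the definition of the topology gives
$$N_\nu(g)/y_j=\nu(g,f_j)\longrightarrow\mu(g,f_j)=N_j(g).$$
These $g$ span the dual of $A/A_{j-1}$. For $j<n$ they include $f_{j+1}$, which is killed by $N_j$. Hence
$$N_\nu/y_j\to N_j\ \text{ in }A/A_{j-1},\qquad s_1,\dots,s_{n-1}\to0.\tag{2}$$

Use multi-index notation $s^m=\prod_i s_i^{m_i}$. Since $s_i^2=y_{i+1}/y_i$ and $y_n=1$, we have $s^{e_j}=y_j$. So for all $m$ and $j$,
$$t(\nu)^{-1}h_m(N_\nu)\,t(\nu)=s^{-m}h_m(N_\nu)=s^{\,e_j-m}\;h_m(N_\nu/y_j).\tag{3}$$

Assume (F), and fix $m$ with $h_m\neq0$. Take the least $j\in\{1,\dots,n\}$ such that $m_i\le-2$ whenever $j\le i<n$.

* The first inclusion in (F) gives $m_i\le0$ for all $i$. So all entries of $e_j-m$ are nonnegative. By (2), $s^{e_j-m}\to0$ unless $m=e_j$.
* Either $j=1$, or $m_{j-1}>-2$. By $A_0=0$ or by the second inclusion in (F), respectively, $h_m$ kills $A_{j-1}$. By (2), $h_m(N_\nu/y_j)\to h_m(N_j)$.

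Thus (3) tends to $h_{e_j}(N_j)$ if $m=e_j$, and to $0$ otherwise. The index chosen for $m=e_k$ is $j=k$. Summing over $m$ gives the stated limit. ∎

**Proof of Theorem A.** We checked (F) in Section 1, so the limit is $\sum_j h_{e_j}(N_j)$. By (1), $N_j$ has $Y^i$-weight $-2$ for $i\ge j$. Its component of weight $e_j$ is therefore its component of weight $0$ for $Y^1,\dots,Y^{j-1}$, which is $\hat N_j$. ∎

**Remark on $\hat N_1$.** The definition in [KNU1, 2.9] gives $\hat N_1=N_1$. Theorem A requires this reading, because for $n=1$ we have $t(\nu)=1$ and $N_\nu\to N_1$.

The first $\mathfrak{sl}_2$ generator of the Deligne system, also written $\hat N_1$ in [KNU1, KNU2], is the $Y^0$-weight $0$ part of $N_1$. To obtain that version, multiply $t(\nu)$ by $s_0^{Y^0}$ and let $s_0\to0$ as well. After decomposing by $Y^0$-weight, (3) acquires a factor $s_0^{-m_0}$, and $m_0\le0$ because $h(A)$ preserves $W$. The limit is then the sum over $j$ of the components of $N_j$ of weight $0$ for $Y^0,\dots,Y^{j-1}$.

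## 4. Construction of the gradings in the statement

The construction and the method of successive corrections are Deligne's; see [Sz], and compare [D2]. The Frobenius step follows [KNU1, 4.1–4.2].

### One operator

Call $(W,N,Y)$ a *triple* on $V$ if the monodromy filtration of $N$ relative to $W$ exists, $Y$ splits it, $Y$ preserves $W$, and $[Y,N]=-2N$.

Let $Z$ be a grading that splits $W$ and commutes with $Y$. One is obtained by splitting $W$ inside each eigenspace of $Y$. Write $X_{[a]}$ for the component of an operator $X$ of $Z$-weight $a$, so that $N=\sum_{d\ge0}N_{[-d]}$. The grading $Z$ is a *Deligne splitting* if, for every $d\ge1$,
$$(\operatorname{ad}N_{[0]})^{d-1}N_{[-d]}=0.\tag{$D_d$}$$
This is the primitivity condition of [KNU1, 2.7]. The exponent $(d-1)/2$ printed there should be $d-1$, as the source and target of the displayed map show. The sequel [KNU2, §1] has $d-1$.

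Identify $V$ with $\operatorname{gr}^WV$ using $Z$. By the definition of the relative monodromy filtration, $N_{[0]}^r$ maps the $r$-eigenspace of $Y-Z$ isomorphically onto the $(-r)$-eigenspace. Hence $Y-Z$ and $N_{[0]}$ are the weight operator and the lowering operator of a representation of $\mathfrak{sl}_2$.

Given a second such collection $(V',W',N',Y',Z')$, the space $\operatorname{Hom}(V,V')$ is a representation of $\mathfrak{sl}_2$ with lowering operator
$$\delta\varphi=N'_{[0]}\varphi-\varphi N_{[0]}.$$
Let $E^{a,b}$ be the space of maps $\varphi$ with $Z'\varphi-\varphi Z=a\varphi$ and $Y'\varphi-\varphi Y=b\varphi$. Its $\mathfrak{sl}_2$-weight is $b-a$, and $\delta E^{a,b}\subset E^{a,b-2}$. Therefore
$$\delta^d:E^{p-d,\,p}\xrightarrow{\ \sim\ }E^{p-d,\,p-2d}\qquad(p\in\mathbb Z,\ d\ge0).\tag{4}$$

**Lemma.** *(a) Every triple has a Deligne splitting.*

*(b) Let $Z$ and $Z'$ be Deligne splittings of triples on $V$ and $V'$. Suppose that $\varphi:V\to V'$ satisfies*
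$$N'\varphi=\varphi N,\qquad Y'\varphi-\varphi Y=p\varphi,\qquad \varphi W_w\subset W'_{w+p}\ \text{ for all }w.$$
*Then $Z'\varphi-\varphi Z=p\varphi$. In particular, taking $\varphi=\mathrm{id}$, the Deligne splitting is unique.*

*Proof.* (a) Suppose that $Z$ satisfies $(D_c)$ for $1\le c<d$. By (4), applied to $\operatorname{End}V$, there is $X\in E^{-d,0}$ with $\delta^dX=-\delta^{d-1}N_{[-d]}$. The automorphism $\gamma=1+X$ commutes with $Y$ and preserves $W$, and
$$\gamma^{-1}N\gamma=N+\gamma^{-1}[N,X]=N+\delta X+(\text{terms of $Z$-weight}<-d).$$
So the pair $(\gamma^{-1}N\gamma,Z)$ satisfies $(D_c)$ for $1\le c\le d$, and hence so does $(N,\gamma Z\gamma^{-1})$. Replace $Z$ by $\gamma Z\gamma^{-1}$ and continue. The process ends because $W$ is finite.

(b) Write $\varphi=\sum_{d\ge0}\varphi_d$ with $\varphi_d\in E^{p-d,p}$. The part of $N'\varphi-\varphi N=0$ of $Z$-weight $p$ is $\delta\varphi_0=0$. Let $d\ge1$, and suppose that $\varphi_c=0$ for $0<c<d$. The part of $Z$-weight $p-d$ is then
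$$\delta\varphi_d+N'_{[-d]}\varphi_0-\varphi_0N_{[-d]}=0.$$
Apply $\delta^{d-1}$. The last two terms vanish by the Leibniz rule, $\delta\varphi_0=0$ and $(D_d)$. Thus $\delta^d\varphi_d=0$, and (4) gives $\varphi_d=0$. By induction, $\varphi=\varphi_0$. ∎

### The recursion

We prove the following by downward induction on $i$. Together these statements contain (1).

> $(C_i)$ The grading $Y^i$ is defined and splits $W^i$. It preserves $W^0,\dots,W^n$ and commutes with $Y^k$ for $k>i$. Moreover $[Y^i,N_j]=-2N_j$ for $j\le i$.

**The case $i=n$.** By definition, $Y^n$ acts by $w$ on the generalized eigenspaces of $\Phi$ whose eigenvalue has absolute value $q^{w/2}$. Since $\Phi$ preserves $W$ and rescales $N_k$, it preserves $W^k$, by uniqueness of the relative monodromy filtration. So does $Y^n$, which is a polynomial in $\Phi$.

By (A3), $Y^n$ splits $W^n$, and $N_j$ maps the generalized $\lambda$-eigenspace into the generalized $\lambda/q$-eigenspace. Thus $[Y^n,N_j]=-2N_j$.

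**From $i$ to $i-1$.** Let $i\ge1$, and assume $(C_k)$ for all $k\ge i$. By (A2) and $(C_i)$, $(W^{i-1},N_i,Y^i)$ is a triple, so its Deligne splitting $Y^{i-1}$ is defined. Apply part (b) of the Lemma to three kinds of maps.

1. *The inclusion of $U=W^k_w$ in $V$, with $p=0$.* By (A2) and $(C_i)$, the triple restricts to a triple on $U$. Hence $Y^{i-1}$ preserves $U$.
2. *The operator $N_j$ for $j\le i-1$, with $p=-2$.* It commutes with $N_i$, has $Y^i$-weight $-2$, and lowers $W^{i-1}$ by two by (F). Hence $[Y^{i-1},N_j]=-2N_j$.
3. *The operator $Y^k-Y^i$ for $k>i$, with $p=0$.* It commutes with $N_i$, which has weight $-2$ for both gradings. It also commutes with $Y^i$ and preserves $W^{i-1}$. Hence it commutes with $Y^{i-1}$. Since $Y^i$ commutes with $Y^{i-1}$ by definition, so does $Y^k$.

This proves $(C_{i-1})$, and completes the proof of everything used for Theorem A. ∎

## 5. The two inclusions are necessary

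We prove the remaining implication of Theorem B. Suppose that the limit exists. Then each weight component (3) converges.

Let $h_m\ne0$, and now let $j$ be least such that $h_m(A_j)\neq0$. Condition (F) says exactly that, for every such $m$, all entries of $a=e_j-m$ are nonnegative. Suppose instead that $a_i<0$ for some $i$.

Choose $B\in A_j$ with $h_m(B)\ne0$. Choose $c_1,\dots,c_{n-1}\ge1$ with $\sum_k a_kc_k<-1$, which is possible by taking $c_i$ large. For small $u>0$, define $z_1,\dots,z_n$ and $P$ by
$$z_n=1,\qquad z_{k+1}/z_k=u^{2c_k},\qquad P=\sum_{k=1}^n z_kN_k+uz_jB.$$
Since $N_j+uB\in\sigma_j^\circ$ for small $u$, we have $P\in\sigma^\circ$. Let $\nu\in x_{[:],1}$ be the class of $P$.

As $u\to0$, we have $P(g)/z_k\to N_k(g)$ for every $k$ and every $g\in\mathcal S^{(k-1)}$. It follows that $\nu\to\mu$, that $P(f_k)\sim z_k$, and that $s_k\sim u^{c_k}$.

Since $h_m$ kills $A_{j-1}$,
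$$h_m(P)/z_j=h_m(N_j)+u\,h_m(B)+O(u^2).$$
Whether or not $h_m(N_j)$ vanishes, the norm of the right side is at least a positive constant times $u$, for small $u$. Also $N_\nu/y_j=P/P(f_j)$. Hence the norm of (3) is at least a positive constant times
$$u^{\,1+\sum_k a_kc_k},$$
which tends to infinity. This contradiction proves (F). ∎
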